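\documentclass[aps,prd,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\rmd}{{\rm d}}
\newcommand{\dl}{d_L}
\newcommand{\phiref}{\phi_{\rm ref}}
\newcommand{\phinet}{\phi_{\rm net}}
\newcommand{\like}{\mathcal{L}}
\newcommand{\marg}{\overline{\mathcal{L}}}
\newcommand{\fstat}{\mathcal{F}}
\newcommand{\gauss}{\mathcal{N}}

\begin{document}

\title{Removing degeneracy and multimodality in gravitational wave
extrinsic parameters at any signal-to-noise ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The distance, orientation and sky location of a compact binary give its posterior curved degeneracies and multiple modes.
The coordinates in current use remove these approximately, and work best for nearly coaligned detectors at moderate signal-to-noise ratio $\rho$.
We show that the isotropic, uniform-in-volume prior is exactly a mixture of Gaussians in the two circular polarization amplitudes, and use this identity to construct coordinates with a guarantee.
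For quadrupolar signals in any network, the distance, inclination, polarization and phase are replaced by variables that are normal or uniform and independent of all other parameters.
The relative error of this factorization is bounded pointwise, is exponentially small in the inverse of a lattice spacing, and has a bound that does not depend on the data.
For two detectors the sky azimuth decouples as well, so that arrival times are the only extrinsic parameters left.
With precession and higher harmonics, the guarantee holds for the distance, polarization and phase.
The cost is polylogarithmic in $\rho$ in all cases.
In particular, the four-parameter marginal likelihood takes $O(\ln^2\rho)$ elementary terms, whereas any fixed grid in inclination and polarization needs at least of order $\rho^2/\ln\rho$ nodes.
\end{abstract}

\maketitle

\section{Introduction}

Catalogs of compact binary mergers now hold hundreds of events, and the next generation of detectors should record some with signal-to-noise ratios $\rho$ in the hundreds or thousands \cite{Roulet2026,OShaughnessy2026}.
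Each event is interpreted through the posterior distribution of its source parameters.
Much of the difficulty of sampling that distribution comes from the extrinsic parameters, whose ridges and modes sharpen as $\rho$ grows.

Roulet et al.~\cite{Roulet2022} addressed this with coordinates that track the amplitude, phase and time in the loudest detector, and by ``folding'' the posterior over four approximate discrete symmetries.
Their construction remains the basis of recent neural inference~\cite{Roulet2026}.
It has no error bound, it leaves out the amplitude and phase in the second detector, and two of its symmetries rely on the near alignment of Hanford and Livingston.
Jump proposals can follow the remaining degeneracies \cite{Raymond2014,Cornish2021}, but leave them in the posterior.

Another line of work integrates the extrinsic parameters out.
The orientation can be summed over a grid or over draws from the prior \cite{Singer2016,Islam2022,Roulet2024}.
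O'Shaughnessy et al.~\cite{OShaughnessy2026} stress that fixed rules fail for loud signals, and develop adaptive ones for the phase, polarization, time and distance.
Analytical approaches use the linearity of the signal in four amplitudes~\cite{Jaranowski1998}, conveniently taken in the circular basis \cite{Whelan2014,Dhurandhar2017}.
There are reductions and expansions for particular amplitude priors \cite{Whelan2014,Dhurandhar2017,Bero2019,Prix2024}, but in general two of the four integrals are still done numerically~\cite{Prix2024}.
Closed forms have also been obtained by approximating the source as circularly polarized~\cite{Fairhurst2018} or by fitting Gaussians to the prior~\cite{Hu2021}.

In this work we show that the physical prior is itself a mixture of Gaussians.
From this we derive coordinates in which the posterior is a product, Eq.~\eqref{eq:main}, with a relative error bound that holds for all data, all networks and all $\rho$.
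To our knowledge, both the identity and the bound are new.

We will use two operations that leave the inference exact.
The first is to add auxiliary variables whose marginalization returns the original prior.
The second is the folding of Ref.~\cite{Roulet2022}, extended to general many-to-one maps $X\mapsto Y$.
The folded density is
\begin{equation}\label{eq:fold}
    \tilde P(Y)=\sum_{X\mapsto Y}\frac{P(X)}{|\partial Y/\partial X|}.
\end{equation}
A sample of $Y$ is unfolded into a sample of $X$ by choosing a preimage with probability proportional to its term in the sum.

Section~\ref{sec:likelihood} sets up the likelihood.
Section~\ref{sec:coordinates} derives the mixture and the Gaussian coordinates, and Sec.~\ref{sec:multimodality} folds the variables that carry the remaining structure.
Section~\ref{sec:results} states the factorization, its cost and its limitations, and Sec.~\ref{sec:conclusions} concludes.
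Appendix~\ref{app:folding} completes two proofs and Appendix~\ref{app:reference} collects the transformations.

\section{Likelihood}
\label{sec:likelihood}

In Gaussian noise, the likelihood ratio of a strain model $h$ given data $d$ is $\ln\like=\langle d|h\rangle-\langle h|h\rangle/2$.
We write $\dl,\iota,\psi,\phiref$ for the luminosity distance, inclination, polarization and orbital phase, and $\vartheta$ for whichever parameters are not being transformed.
The antenna factors of detector $k$ satisfy $F_k^+-iF_k^\times=Q_ke^{2i\psi}$, where $Q_k$ depends only on the sky location.

Consider first a quadrupolar signal, meaning a nonprecessing source with only $(\ell,|m|)=(2,2)$ radiation.
This is the model from which the extrinsic coordinates of Ref.~\cite{Roulet2022} were derived.
The strain is proportional to $R_ke^{2i\phiref}/\dl$, with $R_k=\frac12(1+\cos^2\iota)F_k^+-i\cos\iota\,F_k^\times$.
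In terms of the circular amplitudes \cite{Whelan2014,Dhurandhar2017}
\begin{equation}\label{eq:amplitudes}
    A_\pm\coloneqq\frac{(1\pm\cos\iota)^2}{4\dl}\,e^{2i(\phiref\pm\psi)},
\end{equation}
it reads
\begin{equation}\label{eq:strain}
\begin{split}
    \tilde h_k(f)&=(Q_kA_++Q_k^*A_-)\,\tilde h_0(f)\,e^{-2\pi ift_k}\\
    &\eqqcolon A_+\tilde h_{k+}(f)+A_-\tilde h_{k-}(f),
\end{split}
\end{equation}
where $t_k$ is the arrival time and $\tilde h_0$ depends on the intrinsic parameters.
Therefore
\begin{equation}\label{eq:quadratic}
    \ln\like=2\,{\rm Re}(A^\dagger x)-A^\dagger MA,
\end{equation}
where, for noise spectra $S_k$ and $\sigma,\sigma'=\pm$,
\begin{align}
    x_\sigma&=2\sum_k\int_0^\infty\rmd f\,\tilde h_{k\sigma}^*\tilde d_k/S_k,\\
    M_{\sigma\sigma'}&=2\sum_k\int_0^\infty\rmd f\,\tilde h_{k\sigma}^*\tilde h_{k\sigma'}/S_k.
\end{align}
The matrix $M$ is positive semidefinite and $x$ lies in its range.
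We do not assume that $M$ is invertible.

A generic signal, with precession and higher harmonics, is still linear in the real and imaginary parts of the single amplitude $A=e^{2i\psi}/\dl$.
Equation~\eqref{eq:quadratic} then holds with $A$ and $x$ real two-vectors and $M$ a real $2\times2$ matrix.
We treat both cases together and let $\nu$ count the complex amplitudes: $\nu=2$ for quadrupolar signals and $\nu=1$ for generic ones.

With $\Pi$ denoting the prior, we define
\begin{equation}\label{eq:occam}
\begin{gathered}
    \fstat=\sup_A\ln\like\eqqcolon\rho^2/2,\qquad
    \marg=\int\rmd A\,\Pi(A)\,\like,\\
    W=\marg\,e^{-\fstat}.
\end{gathered}
\end{equation}
The Occam factor $W\leq1$ will control the cost.

Equation~\eqref{eq:strain} shows why coordinates tied to one detector cannot suffice for loud signals.
Two detectors measure the ratio
\begin{equation}
    \frac{R_1}{R_0}=\frac{Q_1+Q_1^*r}{Q_0+Q_0^*r},\qquad r=\tan^4(\iota/2)\,e^{-4i\psi}.
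\end{equation}
Unless $Q_0Q_1^*$ is real, this can be solved for $r$ at every azimuth $\phinet$ on the ring of constant time delay, which is the degeneracy used in Ref.~\cite{Cornish2021}.
At large $\rho$, the posterior of $(\iota,\psi,\phinet)$ thus collapses onto curves that depend on the data.

\section{Mitigating degeneracy}
\label{sec:coordinates}

The likelihood is Gaussian in $A$, so any other structure in these variables comes from the prior.
In this section we express the prior through Gaussians too.

\subsection{Amplitude prior}

Let $a_\sigma=|A_\sigma|^{1/2}$ and $u=\sum_\sigma a_\sigma$; for $\nu=1$ the index $\sigma$ takes one value.
In both cases $u=\dl^{-1/2}$, and for $\nu=2$ we have $a_\pm=u(1\pm\cos\iota)/2$.
Isotropy makes $\cos\iota$ and the phases of the $A_\sigma$ independent and uniform.
We use $\rmd^2A_\sigma=2a_\sigma^3\,\rmd a_\sigma\,\rmd\arg A_\sigma$ and $|\rmd\dl|=2u^{-3}\rmd u$, and for $\nu=2$ also $\rmd a_+\rmd a_-=\frac12u\,\rmd u\,\rmd\cos\iota$.
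This gives
\begin{equation}\label{eq:prior}
    \Pi(A)=\frac{g(u)}{\prod_\sigma4\pi a_\sigma^3},\qquad g(u)=\frac{2\,\Pi(\dl)}{u^{2+\nu}}.
\end{equation}
For $\nu=2$ this density diverges on the planes $A_\pm=0$, which is the origin of the face-on and face-off modes.

A uniform-in-volume prior needs a cutoff.
Measuring $\dl$ in units of a freely chosen large distance, we adopt the smooth, normalized form
\begin{equation}\label{eq:distance_prior}
    \Pi(\dl)=3\dl^2\,\gamma\big(6+\nu,\dl^{-1/2}\big),
\end{equation}
where $\gamma(b,u)=\int_0^u t^{b-1}e^{-t}\rmd t$.
It is proportional to $\dl^2$ within $2\%$ for $\dl<1/225$, and within $10^{-6}$ for $\dl<1/900$.
Then
\begin{equation}\label{eq:g}
    g(u)=\frac{6\,\gamma(6+\nu,u)}{u^{6+\nu}}
    =\int_0^1\rmd\kappa\,6\kappa^5\prod_\sigma\kappa e^{-\kappa a_\sigma}.
\end{equation}
Given $\kappa$, the $a_\sigma$ are independent exponential variables.
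Extending the integral to all $\kappa>0$ gives exactly $\Pi\propto\dl^2$, and Eqs.~\eqref{eq:mixture} and \eqref{eq:flat} below also hold for that improper prior, with the same proofs.

\subsection{Gaussian mixture}

Let $\gauss(A_\sigma;s)=\pi^{-1}\exp(-s-|A_\sigma|^2e^{-s})$ be the complex Gaussian of variance $e^s$, and let $\gauss(A;\bm s)=\prod_\sigma\gauss(A_\sigma;s_\sigma)$.
We will show that
\begin{equation}\label{eq:mixture}
    \Pi(A)=\int\rmd^\nu s\;w(\bm s)\,\gauss(A;\bm s),
\end{equation}
where $w$ is the probability density
\begin{align}
    w(\bm s)&=\int_0^1\rmd\kappa\,6\kappa^5\prod_\sigma m(s_\sigma+4\ln\kappa),\label{eq:w}\\
    m(s)&=\int_0^\pi\frac{\rmd\alpha}{3\pi}\,H(\alpha)e^{s/3}\exp\big[-H(\alpha)e^{s/3}\big],\label{eq:m}\\
    H(\alpha)&=\frac{\sin^{1/3}(\alpha/4)\,\sin(3\alpha/4)}{\sin^{4/3}\alpha}.
\end{align}
The function $w$ does not depend on the data, the detectors or the source.

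The derivation uses Kanter's representation of the positive stable law of index $1/4$~\cite{Kanter1975}.
It states that if $\alpha$ is uniform on $(0,\pi)$ and $E$ is an independent unit exponential variable, then $S=[H(\alpha)/E]^3$ has Laplace transform $\langle e^{-tS}\rangle=\exp(-t^{1/4})$.
Equation~\eqref{eq:m} is the density of $-\ln S$, so
\begin{equation}
    \int\rmd s\,m(s+4\ln\kappa)\exp(-te^{-s})=\exp(-\kappa t^{1/4}).
\end{equation}
Differentiating in $t$ and setting $t=|A_\sigma|^2=a_\sigma^4$ gives
\begin{equation}\label{eq:one_amplitude}
    \int\rmd s\,m(s+4\ln\kappa)\,\gauss(A_\sigma;s)=\frac{\kappa e^{-\kappa a_\sigma}}{4\pi a_\sigma^3}.
\end{equation}
Inserting this in Eqs.~\eqref{eq:prior} and \eqref{eq:g} proves Eq.~\eqref{eq:mixture}.

Gaussian scale mixtures and their link to stable laws are classical \cite{Andrews1974,West1987}, and Gaussian priors of unknown scale have been used for unmodeled bursts~\cite{Searle2009}.
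Equation~\eqref{eq:mixture} shows that the prior of an isotropically oriented binary belongs to this class, including its singularities.

\subsection{Whitened amplitudes}

We now promote $\bm s$ to an auxiliary parameter, with joint prior $w(\bm s)\gauss(A;\bm s)$.
Let $V={\rm diag}(e^{s_+},e^{s_-})$ for $\nu=2$, and let $V$ be $e^s$ times the $2\times2$ identity for $\nu=1$.
We replace $A$ by
\begin{equation}\label{eq:xi}
    \xi\coloneqq\Sigma^{-1/2}(A-\Sigma x),\qquad\Sigma=(M+V^{-1})^{-1}.
\end{equation}
Completing the square in Eq.~\eqref{eq:quadratic} yields
\begin{align}
    \gauss(A;\bm s)\,\like\,\rmd A&=Z(\bm s)\,\frac{e^{-|\xi|^2}}{\pi^\nu}\,\rmd\xi,\label{eq:whitened}\\
    Z(\bm s)&=\frac{\exp(x^\dagger\Sigma x)}{\det(1+VM)^{\nu/2}}.\label{eq:Z}
\end{align}
The posterior of $\xi$ is therefore exactly normal and independent of $(\bm s,\vartheta)$.
Since $Z$ is an average of $\like$, it satisfies $Z\leq e^\fstat$.

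\section{Mitigating multimodality}
\label{sec:multimodality}

The distance--inclination degeneracy and the two inclination modes now reside in $\bm s$.
In Sec.~\ref{ssec:scales} we remove them by folding over a lattice of translations.
In Sec.~\ref{ssec:angle} we fold one further angle, either the sky azimuth or the orbital phase of a generic signal.
Neither step requires a symmetry of the network.

\subsection{Folding the scales}
\label{ssec:scales}

Choose a spacing $0<\Delta\leq1$ and fold $\bm s$ to $\tilde{\bm s}=\bm s\bmod\Delta$.
The preimages are $\bm s_j=\tilde{\bm s}+\Delta j$ with $j\in\mathbb Z^\nu$, and we write $w_j=\Delta^\nu w(\bm s_j)$.
We claim that for every $\tilde{\bm s}$, and every $A$ with all $a_\sigma>0$,
\begin{equation}\label{eq:flat}
    \bigg|\frac{\sum_jw_j\,\gauss(A;\bm s_j)}{\Pi(A)}-1\bigg|\leq\epsilon\coloneqq170\,e^{-5\pi/(2\Delta)}.
\end{equation}
For $\Delta=1$, $\ln2$ and $1/2$, this gives $\epsilon<0.07$, $2.1\times10^{-3}$ and $2.6\times10^{-5}$, respectively.

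The sum is a trapezoid rule in a logarithmic variable, a device used in Ref.~\cite{Beylkin2010} to approximate power laws.
We apply Theorem~5.1 of Ref.~\cite{Trefethen2014}.
Suppose that $G$ is analytic for $|{\rm Im}\,s|<y$, tends to zero uniformly at both ends of this strip, and has $\int|G|\leq I$ on every horizontal line in it.
Then the trapezoid rule for $\int G$ has error at most $2I/(e^{2\pi y/\Delta}-1)$.

Take $G$ to be the integrand of Eq.~\eqref{eq:one_amplitude}.
For real $s$ and $|y|<\pi/2$, the definitions of $\gauss$ and $m$ give
\begin{align}
    |\gauss(A_\sigma;s+iy)|&=\gauss(A_\sigma\sqrt{\cos y};s),\\
    |m(s+iy)|&\leq\frac{m\big(s+3\ln\cos(y/3)\big)}{\cos(y/3)}.
\end{align}
The first factor vanishes uniformly at both ends of the strip and the second is bounded.
On the shifted line we can reuse Eq.~\eqref{eq:one_amplitude}, with $a_\sigma\to a_\sigma\cos^{1/4}y$ and $\kappa\to\kappa\cos^{3/4}(y/3)$:
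\begin{equation}
    \int\rmd s\,|G(s+iy)|\leq C\,\frac{\kappa e^{-c\kappa a_\sigma}}{4\pi a_\sigma^3},
\end{equation}
where
\begin{equation}
    c=\cos^{1/4}\!y\,\cos^{3/4}\!\frac y3,\qquad
    \frac1C=\cos^{3/4}\!y\,\cos^{1/4}\!\frac y3.
\end{equation}
This bound increases with $|y|$, so the theorem applies.
For any offset, the trapezoid sum of $G$ equals
\begin{equation}
    \frac{\kappa}{4\pi a_\sigma^3}\big(e^{-\kappa a_\sigma}+\tau_\sigma e^{-c\kappa a_\sigma}\big),
\end{equation}
with $|\tau_\sigma|\leq\tau\coloneqq2C/(e^{2\pi y/\Delta}-1)$.

We multiply over $\sigma$ and integrate over $\kappa$.
Since $c<1$, the lattice sum in Eq.~\eqref{eq:flat} differs from $\Pi(A)$ by at most
\begin{equation}
    (2\tau+\tau^2)\frac{g(cu)}{\prod_\sigma4\pi a_\sigma^3}\leq(2\tau+\tau^2)\,c^{-8}\,\Pi(A).
\end{equation}
The last step uses that $u^8g(u)$ is increasing, by Eq.~\eqref{eq:g}.
Finally we set $y=5/4$, for which $C<2.431$ and $c^{-8}<17.21$.
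For $\Delta\leq1$ we have $\tau<4.87\,e^{-5\pi/(2\Delta)}<0.002$, and Eq.~\eqref{eq:flat} follows.

Because Eq.~\eqref{eq:flat} is a pointwise relative bound on the prior, it survives multiplication by any likelihood.
Integrating over $A$,
\begin{equation}\label{eq:marginal}
    \Big|\sum_jw_jZ(\bm s_j)-\marg\,\Big|\leq\epsilon\,\marg.
\end{equation}
The posterior of $\tilde{\bm s}$ is thus flat to within $\epsilon$ for all data.

The sum can be truncated to the set $J$ of sites with all $|s_{j\sigma}|\leq T$.
To bound the remainder, multiply Eq.~\eqref{eq:flat} by $|A_\sigma|^{2p}\,\Pi(A)$ and integrate.
The Gaussian moment is $\Gamma(1+p)e^{ps_{j\sigma}}$ and the prior moment follows from Eq.~\eqref{eq:g}, so for $|p|\leq1/8$
\begin{equation}
    \sum_jw_je^{ps_{j\sigma}}\leq(1+\epsilon)\frac{6\,\Gamma(1+4p)}{(6-4p)\,\Gamma(1+p)}.
\end{equation}
The fraction is below $1.03$ for $p=1/8$ and below $1.51$ for $p=-1/8$.
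Using these in Markov's inequality, and also setting $p=0$, we obtain
\begin{equation}\label{eq:tail}
    \sum_{j\notin J}w_j\leq6\,e^{-T/8},\qquad\sum_jw_j\leq1.07.
\end{equation}

\subsection{Folding an angle}
\label{ssec:angle}

Let $\phi$ be an angle with a uniform prior.
Suppose that, at fixed $A$ and $\vartheta$, the strain is a trigonometric polynomial in $\phi$ of degree at most $n$, with $n\geq2$.
There are two cases of interest.

The first is $\phi=\phinet$ for two detectors with constant antenna factors, at fixed arrival times.
We measure $\psi$ from the meridians of the polar system whose axis joins the detectors.
Then $Q_k$ is quadratic in the two unit vectors tangent to the sky, so $n=2$.

The second is $\phi=\phiref$ for a generic signal.
With the spins fixed relative to the orbital angular momentum and the line of sight, each coprecessing harmonic varies as $e^{im\phiref}$ \cite{Roulet2022,Roulet2024}, so $n$ is the largest $|m|$.

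Whenever an angle is folded, the supremum and the average in Eq.~\eqref{eq:occam} are understood to run over $\phi$ as well.
The conditional posterior of $\phi$ is proportional, up to the truncation, to
\begin{equation}\label{eq:q}
    q(\phi)=e^{-\fstat}\sum_{j\in J}w_jZ(\bm s_j;\phi),
\end{equation}
which may have several narrow peaks.

We can locate all of its fine structure algebraically.
Define $M'=M-xx^\dagger/\fstat$, or $M'=M$ if $\fstat=0$.
Maximizing Eq.~\eqref{eq:quadratic} over multiples of $A$ gives $|A^\dagger x|^2\leq\fstat A^\dagger MA$, so $M'$ is positive semidefinite.
By the matrix determinant lemma,
\begin{equation}\label{eq:rational}
    e^{-\fstat}Z=D^{-\nu/2}\exp(-\fstat D'/D),
\end{equation}
where $D=\det(1+VM)$ and $D'=\det(1+VM')$.

Let $p_1,\dots,p_6$ be the two diagonal entries and the determinant of $M$, followed by those of $M'$.
They are nonnegative trigonometric polynomials of degree at most $4n$.
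Set
\begin{equation}\label{eq:U}
    U_b(\phi)=1+3e^{2T}p_b(\phi),\qquad b=1,\dots,6.
\end{equation}
Since $D=1+V_{11}p_1+V_{22}p_2+V_{11}V_{22}\,p_3$, at every site in $J$ it is a convex combination of $1,U_1,U_2,U_3$.
Likewise, $D'$ is a convex combination of $1,U_4,U_5,U_6$.

Let $\phi_r+i\eta_r$, with $\eta_r>0$, be the zeros of the $U_b$ in one period of the upper half plane.
There are at most $24n$ of them.
We define the Blaschke product
\begin{equation}\label{eq:blaschke}
    B(\phi)=e^{i\phi}\prod_r\prod_{\substack{l\geq0\\2^l\eta_r<1}}
    \frac{\sin\frac12(\phi-\phi_r-i2^l\eta_r)}{\sin\frac12(\phi-\phi_r+i2^l\eta_r)}
\end{equation}
and, for a positive integer $K$, the folded angle
\begin{equation}\label{eq:omega}
    \omega\coloneqq K\arg B(\phi)\bmod2\pi.
\end{equation}
On the real axis $|B|=1$ and
\begin{equation}
    \frac{\omega'(\phi)}{K}=1+\sum_{r,l}\frac{\sinh(2^l\eta_r)}{\cosh(2^l\eta_r)-\cos(\phi-\phi_r)}>0.
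\end{equation}
Each of the $N_B$ factors of $B$ winds once, so every $\omega$ has $KN_B$ preimages $\phi_i$.
Such level sets are the nodes of rational Szeg\H{o} quadrature~\cite{Bultheel1999}.

In Appendix~\ref{app:angle} we prove that the folded function $\tilde q(\omega)=\sum_iq(\phi_i)/\omega'(\phi_i)$ obeys
\begin{equation}\label{eq:angle_flat}
    \bigg|\tilde q(\omega)-\int_0^{2\pi}\frac{\rmd\phi}{2\pi}\,q(\phi)\bigg|\leq\frac{7}{e^{K/(18n)}-1}
\end{equation}
for every $\omega$, and that $N_B=O(T)$.

\section{Results}
\label{sec:results}

\subsection{Factorization of the posterior}

Consider any of the three cases in Table~\ref{tab:cases}, with isotropic priors and the distance prior \eqref{eq:distance_prior}.
Fix $\Delta\leq1$, and with it the $\epsilon$ of Eq.~\eqref{eq:flat}.
At each $\vartheta$ take
\begin{equation}\label{eq:TK}
    T\geq8\ln\frac{6}{\epsilon W},\qquad K\geq18n\ln\Big(1+\frac{7}{\epsilon W}\Big),
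\end{equation}
for which a lower bound on $W$ is enough.
Our main result is that, \emph{for any data and at every point}, the folded posterior is
\begin{equation}\label{eq:main}
    \tilde P(\vartheta,\xi,\tilde{\bm s},\omega)
    =P(\vartheta)\,\frac{e^{-|\xi|^2}}{\pi^\nu}\,\frac{1}{\Delta^\nu}\,\frac{1+\delta}{2\pi},
    \quad|\delta|\leq3\epsilon,
\end{equation}
where $P(\vartheta)$ is the exact marginal posterior of the other parameters.
In case~I, $\omega$ and the factor $1/2\pi$ are absent.
The bound holds both for the exact folded density and for its truncation to $j\in J$.

\begin{table*}
\caption{Cases covered by Eq.~\eqref{eq:main}.
The last column counts evaluations of Eq.~\eqref{eq:Z} at fixed $\epsilon$.
All of them share one waveform and one set of arrival times.}
\label{tab:cases}
\begin{ruledtabular}
\begin{tabular}{lllcll}
Case & Signal & Network & $\nu$ & Parameters decoupled & Terms\\
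\hline
I & Quadrupolar & Any & 2 & $\dl,\iota,\psi,\phiref$ & $O(\ln^2\rho)$\\
II & Quadrupolar & Any two detectors & 2 & $\dl,\iota,\psi,\phiref,\phinet$ & $O(\ln^4\rho)$\\
III & Precessing, harmonics with $|m|\leq n$ & Any & 1 & $\dl,\psi,\phiref$ & $O(\ln^3\rho)$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

To prove this, note that $P(\vartheta)\propto\Pi(\vartheta)\marg$, with the same normalizing evidence as the full posterior.
In case~I, Eqs.~\eqref{eq:fold} and \eqref{eq:whitened} then give $1+\delta=\sum_jw_jZ(\bm s_j)/\marg$.
By Eq.~\eqref{eq:marginal}, $|\delta|\leq\epsilon$.
By Eq.~\eqref{eq:tail} and $Z\leq e^\fstat$, truncation lowers $\delta$ by at most $6e^{-T/8}/W\leq\epsilon$.

In cases II and III, the truncated density has $1+\delta=\tilde q(\omega)/W$.
Averaging Eq.~\eqref{eq:marginal} over $\phi$ and truncating shows that the mean of $q$ lies between $(1-2\epsilon)W$ and $(1+\epsilon)W$.
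Equation~\eqref{eq:angle_flat} adds an error of at most $\epsilon W$, so $-3\epsilon\leq\delta\leq2\epsilon$.
Restoring the sites outside $J$ raises $\delta$ by at most $\epsilon$, because $\sum_i1/\omega'(\phi_i)=1$ (Appendix~\ref{app:angle}).
This completes the proof.

Case~II removes all four multimodalities of Ref.~\cite{Roulet2022} for any pair of detectors, along with the continuous degeneracy of Sec.~\ref{sec:likelihood}.
With three or more noncollinear detectors, the arrival times fix the sky location up to at most a reflection.
Folding that reflection in case~I adds two densities of the form \eqref{eq:main}, which preserves the bound.
In both situations, the only extrinsic parameters of a quadrupolar signal that retain structure are the arrival times.

Equation~\eqref{eq:main} also gives a direct sampler.
At fixed $\vartheta$, we draw $\xi$ from the normal distribution and $\tilde{\bm s},\omega$ uniformly, and unfold.
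The omitted sites carry probability at most $\epsilon$, and on the others the sampled density is at least $1/(1+3\epsilon)$ times the true one.
The draws are therefore independent samples within total variation distance $4\epsilon$ of the conditional posterior.

\subsection{Computational cost}
\label{ssec:cost}

Any distribution can be made a product by using its conditional cumulatives as coordinates, so the value of Eq.~\eqref{eq:main} depends on its cost.
The set $J$ has at most $(2T/\Delta+1)^\nu$ sites, with $1/\Delta=O(\ln\epsilon^{-1})$.
Folding an angle multiplies the number of terms by $KN_B=O(KT)$.
Both $T$ and $K$ can be taken of order $\ln[1/(\epsilon W)]$, and in Appendix~\ref{app:occam} we show that
\begin{equation}\label{eq:W}
    \ln\frac1W\leq C_0+
    \begin{cases}
        7\ln(1+\rho)&\text{case I,}\\
        9\ln(1+\rho)&\text{cases II, III.}
    \end{cases}
\end{equation}
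Here $C_0$ depends, logarithmically, only on $n$, on the largest eigenvalue of $M$, and on its smallest nonzero eigenvalue near the best fit.
This gives the last column of Table~\ref{tab:cases}.

For comparison, consider any rule that estimates $\marg$ in case~I by a weighted average over $N$ nodes in $(\iota,\psi)$.
We assume that the nodes are chosen independently of $x$, as in the orientation grid of Ref.~\cite{Singer2016} or the prior draws of Ref.~\cite{Roulet2024}, and that the weights are nonnegative.
We grant the rule exact integrals over $\dl$ and $\phiref$.
At a sky location where $M$ is invertible, such a rule needs
\begin{equation}\label{eq:lower}
    N\geq\frac{\rho^2}{4\,[7\ln(1+\rho)+C_0+\ln2]}
\end{equation}
to be accurate within a factor of two for all signals of strength $\rho$.

To see this, equip $\mathbb C^2$ with the inner product defined by $M$.
Take noiseless data $x=M\hat A$ with $\hat A^\dagger M\hat A=\fstat$.
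At each node, varying $\dl$ and $\phiref$ moves $A$ along a complex line.
If that line makes an angle $\chi$ with $\hat A$, then $\ln\like\leq\fstat\cos^2\chi$ on it.
For $\hat A$ uniformly distributed in direction, $\sin^2\chi$ is uniform on $[0,1]$.
Hence, for at least half of the directions, every node has $\sin^2\chi>1/(2N)$.
The ratio of the estimate to $\marg$ is then at most $e^{-\rho^2/(4N)}/W$, which is below $1/2$ if Eq.~\eqref{eq:lower} is violated.

Our lattice is also fixed in advance, given $M$ and an upper bound on $\rho$.
It needs only $O(\ln^2\rho)$ terms because each one integrates exactly over all four amplitudes, however narrow the peak.
Adaptive rules such as those of Ref.~\cite{OShaughnessy2026} are not subject to Eq.~\eqref{eq:lower}, and they cover the parameters of case~III.
Relative to them, Eq.~\eqref{eq:main} adds the inclination and sky azimuth of quadrupolar signals, and gives explicit coordinates in which the whole posterior factorizes.

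\subsection{Limitations}

These results are analytical.
We have not implemented the method and make no claim about run times.
The constants in Eq.~\eqref{eq:TK} are conservative, and at present-day $\rho$ they call for more terms than existing grids use.
Folding remains exact for any $\Delta$ and $K$, so cheaper choices only make the folded posterior less flat.

The bound refers to the distance prior \eqref{eq:distance_prior}.
A cosmological prior or a sharp cutoff is imposed by reweighting the samples in $\dl$, which is efficient when the ratio of priors varies little over the posterior.
This can fail for very weak signals.

For generic signals we have not decoupled the inclination or the sky azimuth.
The coordinates of cases I and II can still be used for them, by multiplying the term of each preimage in Eq.~\eqref{eq:fold} by the ratio of the full likelihood to the quadrupolar one.
Folding then remains exact, but the error in Eq.~\eqref{eq:main} includes the variation of that ratio.
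Finally, $P(\vartheta)$ may have its own structure in the arrival times, masses and spins.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the physical prior on the distance and orientation of a binary is a mixture of Gaussians in its circular amplitudes.
A regular lattice of these Gaussians reproduces the prior with uniform relative accuracy.
Whitening the amplitudes and folding over that lattice turns the approximate simplification of Ref.~\cite{Roulet2022} into a factorization with an error bound, valid for any network and any signal strength.
It covers every extrinsic parameter of a quadrupolar signal except the arrival times, and the distance, polarization and phase of a generic signal.

Equation~\eqref{eq:marginal} may also be useful outside parameter estimation.
It expresses the marginal likelihood as a positive sum of elementary functions with universal weights, which is the quantity needed for rapid sky localization and for Bayesian detection statistics.
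Neural posterior estimators built on these coordinates would only have to learn $P(\vartheta)$.
The main open problem is to fold several angles at once with a similar bound, which would decouple the inclination and sky azimuth of precessing sources.

\appendix

\section{Folding, continued}
\label{app:folding}

Throughout this appendix, $\mu>0$ bounds the eigenvalues of $M$ from above, for all $\phi$.

\subsection{Flatness in the folded angle}
\label{app:angle}

We prove Eq.~\eqref{eq:angle_flat} by moving the Fourier integrals of $\tilde q$ to a contour on which $q$ is bounded and $B$ is small.

Each $U_b$ is at least 1 on the real axis, so its zeros come in conjugate pairs.
It is therefore a positive constant times at most $4n$ factors
\begin{equation}
    G_r(\phi)=\cosh\eta_r-\cos(\phi-\phi_r).
\end{equation}
For real $\phi$, let $\lambda_r=\sqrt{2G_r}$ and $\lambda=\min(1,\min_r\lambda_r)$.
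We have $\lambda_r\geq\eta_r$ and $\lambda_r\geq|\sin(\phi-\phi_r)|$, and the latter implies that $\lambda$ has Lipschitz constant at most 1.
Let $\Omega$ be the set of points $\phi+iy$ with $0\leq y\leq\lambda(\phi)/(12n)$.

First we bound $q$ in $\Omega$.
Since $y\leq1/24$,
\begin{equation}
\begin{split}
    \bigg|\frac{G_r(\phi+iy)}{G_r(\phi)}-1\bigg|
    &\leq\frac{2(\cosh y-1+\lambda_r\sinh y)}{\lambda_r^2}\\
    &\leq\frac{2.05}{12n}<\frac{0.171}{n}.
\end{split}
\end{equation}
For $n\geq2$ it follows that
\begin{align}
    |\arg U_b|&\leq4n\arcsin(0.171/n)<\pi/4,\\
    |U_b|&\geq(1-0.171/n)^{4n}>0.48.
\end{align}
Thus each $U_b$ lies in the convex set $\{z:|\arg z|\leq\pi/4,\ {\rm Re}\,z\geq1/3\}$.
This set contains 1, so it also contains $D$ and $D'$ at every site in $J$.
In particular, ${\rm Re}(D'/D)\geq0$ and $|D|\geq1/3$.
By Eqs.~\eqref{eq:tail}--\eqref{eq:rational}, $q$ is analytic on $\Omega$ and $|q|\leq3.21$ there.

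Next we bound $B$ on the upper edge $y=\lambda/(12n)$.
A factor of Eq.~\eqref{eq:blaschke} with $\eta=2^l\eta_r$ has squared modulus
\begin{equation}\label{eq:factor}
    1-\frac{2\sinh\eta\,\sinh y}{\cosh(\eta+y)-\cos(\phi-\phi_r)}\leq1.
\end{equation}
If $\lambda=1$, the factor $e^{i\phi}$ alone gives $|B|\leq e^{-1/(12n)}$.
Otherwise $\eta_r\leq\lambda_r=\lambda<1$ for some $r$, and one of its factors has $\eta=t\lambda$ with $1/2<t\leq1$.
We have $1-\cos(\phi-\phi_r)\leq\lambda^2/2$, and $\cosh z-1\leq0.55z^2$ for $0\leq z\leq25/24$.
The denominator in Eq.~\eqref{eq:factor} is therefore at most
\begin{equation}
    \big[0.55(t+1/24)^2+1/2\big]\lambda^2\leq\tfrac32t\lambda^2,
\end{equation}
where by convexity it suffices to check $t=1/2$ and $t=1$.
The numerator is at least $t\lambda^2/(6n)$, so the squared modulus is at most $1-1/(9n)$.
In either case $|B|\leq e^{-1/(18n)}$.

By the definition of $\tilde q$, its Fourier coefficients are
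\begin{equation}
    \int_0^{2\pi}\frac{\rmd\omega}{2\pi}\,\tilde q(\omega)e^{ik\omega}
    =\int_0^{2\pi}\frac{\rmd\phi}{2\pi}\,q(\phi)B(\phi)^{kK}.
\end{equation}
For $k=0$ this is the mean of $q$.
For $k\geq1$ we move the contour to the upper edge of $\Omega$, whose length is below $1.001\times2\pi$; the sides cancel by periodicity.
The coefficient is then at most $3.22\,e^{-kK/(18n)}$ in modulus.
Those with $k<0$ are the complex conjugates.
Since $\tilde q$ is smooth, summing over $k\neq0$ gives Eq.~\eqref{eq:angle_flat}.
If $q$ is replaced by 1, the contour can be moved to $+i\infty$, where $B\to0$.
This shows that $\sum_i1/\omega'(\phi_i)=1$.

It remains to count the factors.
On the real axis $U_b\leq U_{\max}=1+3e^{2T}\max(\mu,\mu^2)$, which also bounds its Fourier coefficients.
For a zero of $U_b$,
\begin{equation}
\begin{split}
    1&\leq|U_b(\phi_r)-U_b(\phi_r+i\eta_r)|\\
    &\leq8nU_{\max}(e^{4n\eta_r}-1).
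\end{split}
\end{equation}
Hence $\ln(1/\eta_r)\leq2T+O(1)$ at fixed $n$ and $\mu$.
Each of the at most $24n$ zeros contributes $O(T)$ factors, so $N_B=O(T)$.

\subsection{Occam factor}
\label{app:occam}

Restricting the integral in Eq.~\eqref{eq:g} to $\kappa<1/(1+u)$ gives $g(u)\geq{\rm const}\,(1+u)^{-6-\nu}$.
Since $a_\sigma\leq|A|^{1/2}$, Eq.~\eqref{eq:prior} implies
\begin{equation}\label{eq:prior_lower}
    \Pi(A)\geq{\rm const}\,(1+|A|)^{-7}.
\end{equation}

In case~I, let $A_0$ be the maximizer of $\like$ with least norm.
Then $|A_0|^2\leq\fstat/\mu_-$, where $\mu_-$ is the smallest nonzero eigenvalue of $M$.
Consider the ball $|A-A_0|^2\leq1/\mu$, whose volume is $\pi^\nu/(\nu!\,\mu^\nu)$.
The term of $\ln\like$ linear in $A-A_0$ averages to zero on it, and the quadratic term is at least $-1$.
By Jensen's inequality, the mean of $\like$ on the ball is at least $\like(A_0)/e$.
Together with Eq.~\eqref{eq:prior_lower}, this gives the first line of Eq.~\eqref{eq:W}.

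In cases II and III, choose $\phi_0$ with $\max_A\ln\like\geq\fstat-1$, and define $A_0$ and $\mu_-$ at that angle.
The function $\ln\like(A_0,\phi)$ is a trigonometric polynomial of degree at most $2n$.
Because $|A_0^\dagger x|^2\leq\fstat A_0^\dagger MA_0$, its modulus is at most $\Lambda=\fstat+2\mu|A_0|^2$.
By Bernstein's inequality, its derivative is at most $2n\Lambda$ in modulus.
It is therefore at least $\fstat-2$ for $|\phi-\phi_0|\leq1/(1+2n\Lambda)$.
We apply the ball estimate at each such $\phi$.
Since $\Lambda\leq(1+2\mu/\mu_-)\rho^2/2$, the width of this interval costs two more powers of $1+\rho$, which gives the second line of Eq.~\eqref{eq:W}.

\section{Reference sheet}
\label{app:reference}

The following steps take $(\vartheta,\xi,\tilde{\bm s},\omega)$ to standard parameters.
In case~I, step~1 is skipped and the index $i$ and the factor $1/\omega'$ are dropped.

\begin{enumerate}
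\item Find the zeros of the six polynomials \eqref{eq:U}, and solve the monotonic equation \eqref{eq:omega} for the preimages $\phi_i$.

\item For $j\in J$, evaluate $w_jZ(\bm s_j;\phi_i)/\omega'(\phi_i)$ from Eqs.~\eqref{eq:w} and \eqref{eq:Z}.
The sum of these terms is $\marg(\vartheta)$, with relative error at most $3\epsilon$.

\item Choose $(i,j)$ with probability proportional to its term, and set $A=\Sigma x+\Sigma^{1/2}\xi$ there.

\item For $\nu=1$, set $\dl=1/|A|$ and $\psi=\frac12\arg A$.
For $\nu=2$, draw $l$ uniformly from $\{0,1,2,3\}$ and set
\begin{equation}
\begin{split}
    \dl&=(a_++a_-)^{-2},\\
    \cos\iota&=(a_+-a_-)/(a_++a_-),\\
    \phiref&=\tfrac14(\arg A_++\arg A_-)+l\pi/2,\\
    \psi&=\tfrac14(\arg A_+-\arg A_-)+l\pi/2,
\end{split}
\end{equation}
with $\phiref$ taken modulo $2\pi$ and $\psi$ modulo $\pi$.
The four values of $l$ correspond to the phase and polarization symmetries of Ref.~\cite{Roulet2022}.
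\end{enumerate}

\end{document}
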